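\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\vol}{vol}

\title[Sharp Decay of Correlations for Slowed-Down Attractors]{Sharp Decay of Correlations for Slowed-Down Hyperbolic Attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of mixing of the map $g$ obtained by slowing down a hyperbolic attractor by the factor $|x|^\alpha$ near a fixed point $p$. Let $k$ be the unstable dimension, let $\gamma$ and $-\beta$ be the unstable and stable exponents at $p$, and put $\delta=k(\beta+\gamma)/(\alpha\beta)$. We show that $g$ has an SRB measure $\mu$ exactly when $\delta>1$. In this case the correlations of any two H\"older observables equal $c_*(h_1(p)-\int h_1\,d\mu)(h_2(p)-\int h_2\,d\mu)\,n^{1-\delta}$, with $c_*>0$, up to a polynomially smaller error. Examples include Smale--Williams solenoids and the Katok map.
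\end{abstract}

\maketitle

\section{Introduction}

Katok \cite{K} introduced the \emph{slow-down procedure} in order to construct Bernoulli surface diffeomorphisms with nonzero Lyapunov exponents. One starts with a uniformly hyperbolic map $f$ which, near a fixed point $p$, is the time-one map of a linear flow $\dot x=Ax$. One then multiplies the vector field by a function that vanishes at $p$. Orbits of the resulting map $g$ linger near $p$, and mixing becomes slow. For area preserving maps of this type, Pesin, Senti and Shahidi \cite{PSS} proved polynomial upper and lower bounds on correlations, with two different exponents.

Climenhaga, Dolgopyat and Pesin \cite{CDP} applied the procedure to attractors. They took the slow-down factor $|x|^\alpha$ with $\alpha\in(0,1)$, a one-dimensional unstable bundle and $A=\gamma\,\id\oplus(-\beta\,\id)$, and proved that $g$ has a Sinai--Ruelle--Bowen (SRB) measure. Zelerowicz \cite{Z} proved its uniqueness and gave $g$ a Young structure. Burgos \cite{Bu} then showed that correlations of H\"older observables are $O(n^{1-1/\alpha})$. He assumed in addition that $\beta>\gamma$, and that $f$ is $C^1$-close to a map with constant expansion rate whose SRB measure has maximal entropy. For $\alpha<1/2$, large $\beta$ and a subclass of observables, he also obtained a lower bound $cn^{-s}$ with
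\[
s=\Big(1+\frac1\alpha\Big)\Big(\frac{2\gamma}{\beta-\gamma}+2^{\alpha/2}\Big)-2 .
\]
To our knowledge these are the best bounds available for such attractors.

We find the exact asymptotics and remove the additional assumptions. The unstable dimension $k$ and the numbers $\alpha,\beta,\gamma>0$ are arbitrary, and
\begin{equation}\label{delta}
\delta:=\frac{k(\beta+\gamma)}{\alpha\beta}.
\end{equation}

\begin{teor}
Let $f$ have a hyperbolic attractor satisfying (H1)--(H3) of Section \ref{Setting}, and let the slow-down neighborhood be small. Then $g$ has an SRB measure if and only if $\delta>1$, and this measure is unique.
\end{teor}

\begin{teor}
If $\delta>1$, there is $c_*>0$ such that for all H\"older observables $h_1,h_2$ the correlations with respect to the SRB measure $\mu$ satisfy
\[
\lim_{n\to\infty}n^{\delta-1}C_n(h_1,h_2)=c_*\Big(h_1(p)-\int h_1\,d\mu\Big)\Big(h_2(p)-\int h_2\,d\mu\Big).
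\]
\end{teor}

Every map considered in \cite{Bu} satisfies (H1)--(H3). For those maps the true exponent is $\delta-1=\frac1\alpha-1+\frac{\gamma}{\alpha\beta}$, which lies strictly between the two exponents above.

The closest precise result that we know is due to Bruin and Terhesiu \cite{BT}. They found the asymptotic tail of the return time for a class of almost Anosov maps of the two-torus. Their nondegeneracy condition excludes time changes of linear flows, but their exponent formally agrees with \eqref{delta} when $k=1$. The passage from tails to correlations rests on the operator renewal theory of Sarig \cite{S1} and Gou\"ezel \cite{G1}. Bruin, Melbourne and Terhesiu \cite{BMT} extended that theory to invertible systems, for observables supported away from the region responsible for slow mixing. We need no condition on the support. The role of the value at the neutral fixed point is familiar from limit theorems for interval maps \cite{G2}.

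The proof has three parts. First, the quadratic form $\langle A^{-1}v,v\rangle$ increases under every monotone radial slow-down. This yields the hyperbolic structure of $g$ in any dimension, by Lewowicz's method of Lyapunov functions \cite{Le}. Second, we compute the derivative of a whole passage near $p$ explicitly and induce on the union of all Markov rectangles that avoid $p$. Each return then contains at most one long passage, so no orbit counting is needed; such counting is the source of the entropy assumption in \cite{Bu}. Third, we expand each observable into functions of finitely many returns and apply the renewal theorem term by term.

Section \ref{defns} collects definitions and the results that we quote. Section \ref{Setting} states the theorems precisely, and Section \ref{examples} gives examples. Section \ref{prelim} develops the geometry of $g$, and Section \ref{Proofs} completes the proofs.

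\section{Definitions and Notations}\label{defns}

We write $a\asymp b$ if $a/b$ lies between two positive constants. The constants $C,c,\kappa>0$ and $\theta\in(0,1)$ may change from line to line.

\subsection{Decay of correlations}
For a $g$-invariant probability measure $\mu$ put
\[
C_n(h_1,h_2):=\int(h_1\circ g^n)\,h_2\,d\mu-\int h_1\,d\mu\int h_2\,d\mu .
\]
The $\eta$-H\"older norm is denoted by $\|\cdot\|_\eta$.

\subsection{SRB measures}
Let $Dg$ be H\"older continuous. An invariant probability measure is an \emph{SRB measure} if its Lyapunov exponents are nonzero and its conditional measures on unstable manifolds are absolutely continuous. The second condition is equivalent to the following: a Borel set that has zero volume in every unstable manifold has measure zero.

We use the standard formula for the densities (\cite[Corollary 6.1.4]{LY}; see \cite{Br} for H\"older derivatives). Suppose that a set of positive SRB measure is measurably partitioned into open disks of unstable manifolds. Then on almost every disk the conditional measure has a positive density $\xi$ with respect to volume, and
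\begin{equation}\label{density}
\frac{\xi(x)}{\xi(y)}=\prod_{j\ge1}\frac{J^ug(g^{-j}y)}{J^ug(g^{-j}x)},
\end{equation}
where $J^ug$ is the unstable Jacobian.

\subsection{Gibbs measures and renewal operators}\label{gibbs}
Consider a countable set of \emph{letters}, each with an initial and a final symbol taken from a finite set. Let $\Omega$ be the space of two-sided sequences in which each letter begins with the final symbol of the preceding one. Assume that the shift $G$ on $\Omega$ is topologically mixing. A word $\ba$ of $n$ letters defines a cylinder $[\ba]$ at the positions $0,\dots,n-1$.

Call $\varphi\colon\Omega\to\R$ \emph{H\"older} if $|\varphi(\omega)-\varphi(\omega')|\le C\theta^n$ whenever $n\ge0$ and the letters of $\omega,\omega'$ agree at the positions $-n,\dots,n$. Then $\sum_{j<n}\varphi\circ G^j$ has uniformly bounded oscillation on $[\ba]$. We denote its supremum there by $S\varphi(\ba)$.

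\begin{prop}[\cite{S2}, \cite{AD}]\label{sarig}
Let $\varphi$ be H\"older, and suppose that the sum of $e^{S\varphi(\ba)}$ over the words of $n$ letters is $\asymp1$, uniformly in $n$. Then there is an ergodic invariant probability measure $m$ with $m[\ba]\asymp e^{S\varphi(\ba)}$. Its one-sided factor is a mixing Gibbs--Markov map. In particular, its transfer operator $\LL$ acts on a Banach space $(\mathcal H^+,\|\cdot\|)$ of bounded H\"older functions of the future, and for every word $\ba$ of $n$ letters
\begin{equation}\label{GM}
\|\LL^n(1_{[\ba]}v)\|\le C\,m[\ba]\,\|v\| .
\end{equation}
\end{prop}

Indeed, Sinai's lemma (as in \cite[Lemma 1.6]{Bo2}) makes $\varphi$ one-sided by adding a bounded coboundary. The shift has big images and preimages, and the hypothesis says that the pressure is zero.

Let $\tau\ge1$ be an integer function of the zeroth letter. Put $\tau_q=\sum_{j<q}\tau\circ G^j$, $\bar\tau=\int\tau\,dm$, and
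\[
T_nv=\sum_{q\ge0}\LL^q(1_{\{\tau_q=n\}}v),\qquad e_n=\bar\tau^{-1}\sum_{j>n}m(\tau>j).
\]

\begin{prop}[{\cite[Theorem 1.1]{G1}}]\label{gouezel}
Suppose that $m(\tau>n)=O(n^{-\delta})$ with $\delta>1$, and that the sums of $\tau$ over two periodic orbits are coprime. If $0<\kappa<\min\{1,\delta-1\}$, then in $\mathcal H^+$
\[
T_nv=\bar\tau^{-1}(1+e_n)\int v\,dm+O(n^{1-\delta-\kappa}\|v\|).
\]
\end{prop}

The hypotheses of the cited theorem are checked in the usual way. By \eqref{GM}, the operator $\LL(1_{\{\tau=n\}}\,\cdot)$ has norm $O(m(\tau=n))$. The operators $\LL(z^\tau\,\cdot)$ are quasi-compact for $|z|\le1$, and $1$ is a simple eigenvalue of $\LL$ \cite{AD}. If $\LL(z^\tau v)=v\ne0$, then $|z|=1$, $|v|$ is constant and $z^\tau v=v\circ G$. The two periodic orbits then force $z=1$.

\section{Setting and Main Results}\label{Setting}

Let $M$ be a compact $d$-dimensional Riemannian manifold and $U\subset M$ an open set. Let $f\colon U\to M$ be a diffeomorphism onto its image with H\"older derivative and $\overline{f(U)}\subset U$. Put $\Lambda=\bigcap_{n\ge0}f^n(U)$. We assume the following.

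\begin{enumerate}
\item[(H1)] The set $\Lambda$ is hyperbolic, with splitting $E^u\oplus E^s$ and $1\le k=\dim E^u<d$. The map $f|_\Lambda$ is topologically transitive.
\item[(H2)] There are a fixed point $p\in\Lambda$ and coordinates $x=(x_u,x_s)\in\R^k\times\R^{d-k}$ centered at $p$ in which $f=e^A$. Here $A=\gamma\,\id\oplus A_s$, where $\gamma>0$ and $A_s$ is symmetric and negative definite.
\end{enumerate}
Let $-\beta$ be the largest eigenvalue of $A_s$, and let $x_\w$ be the orthogonal projection of $x_s$ to its eigenspace.
\begin{enumerate}
\item[(H3)] In some neighborhood of $p$, the only point of $\Lambda$ with $x_u=0$ and $x_\w=0$ is $p$.
\end{enumerate}
Condition (H3) says that $\Lambda$ meets the strong stable manifold of $p$ only at $p$. \emph{It holds automatically when $A_s=-\beta\,\id$}, which is the case treated in \cite{CDP,Z,Bu}.

Fix $\alpha,\psi_0>0$ and $0<r_0<r_1$. Let $\psi\colon[0,\infty)\to[0,1]$ be nondecreasing, with locally H\"older derivative on $(0,\infty)$, and such that
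\[
\psi(r)=\psi_0r^\alpha\ \text{ for }r\le r_0,\qquad \psi(r)=1\ \text{ for }r\ge r_1 .
\]
Let $g_t$ be the flow of $\dot x=\psi(|x|)Ax$. Write $B_r=\{|x|<r\}$ and $K=2e^{\|A\|}$. The \emph{slow-down map} $g$ equals $g_1$ on $B_{Kr_1}$ and $f$ elsewhere. For small $r_1$ it is a diffeomorphism onto $f(U)$ with H\"older derivative, and $D_pg=\id$. Its attractor is $\Lambda_g=\bigcap_{n\ge0}g^n(U)$. Define $\delta$ by \eqref{delta}.

\begin{teor}\label{main1}
Assume (H1)--(H3). There is $r_*>0$, independent of $\alpha$ and $\psi$, such that the following holds for $r_1\le r_*$. If $\delta>1$, then $g$ has exactly one SRB measure $\mu$ on $\Lambda_g$. If $\delta\le1$, it has none.
\end{teor}

\begin{teor}\label{main2}
Let $r_1\le r_*$ and $\delta>1$. There is $c_*>0$, and for each $\eta\in(0,1]$ there are $C,\kappa>0$, such that for all $\eta$-H\"older $h_1,h_2\colon\Lambda_g\to\R$ and all $n\ge1$
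\[
\big|C_n(h_1,h_2)-c_*\,\hat h_1\hat h_2\,n^{1-\delta}\big|\le C\|h_1\|_\eta\|h_2\|_\eta\,n^{1-\delta-\kappa},
\]
where $\hat h_i:=h_i(p)-\int h_i\,d\mu$.
\end{teor}

Thus correlations are of exact order $n^{1-\delta}$ when $\hat h_1\hat h_2\neq0$, which is an open and dense condition. Otherwise they decay faster by a power of $n$. The constant $c_*$ equals $c_0/(\delta-1)$, with $c_0$ given by \eqref{c0}. We do not optimize $\kappa$. We also do not treat nonconformal expansion at $p$, or attractors that violate (H3).

\section{Examples: The Smale--Williams solenoid and the Katok map}\label{examples}

\subsection{Solenoids}
Let $b\ge2$ be an integer and $0<\lambda_2\le\lambda_1<1$. Suppose that
\[
f(t,x,y)=\big(bt,\ \lambda_1x+\rho\cos2\pi t,\ \lambda_2y+\rho\sin2\pi t\big),\qquad\rho>0,
\]
embeds the solid torus in its interior. Then (H1) holds with $k=1$. As in \cite[Section 4]{Bu}, we linearize $f$ near its fixed point over $t=0$. Put
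\[
X(t)=\rho\sum_{j\ge1}\lambda_1^{j-1}\cos\frac{2\pi t}{b^j},\qquad Y(t)=\rho\sum_{j\ge1}\lambda_2^{j-1}\sin\frac{2\pi t}{b^j}.
\]
In the coordinates $(t,x-X(t),y-Y(t))$ the map is $\operatorname{diag}(b,\lambda_1,\lambda_2)$, so (H2) holds. A point of $\Lambda$ over $t=0$, with preimages over $t_{-1},t_{-2},\dots$, has $x=\rho\sum_{j\ge1}\lambda_1^{j-1}\cos2\pi t_{-j}$. This equals $X(0)$ only if every $t_{-j}$ is $0$, which gives (H3). Hence
\[
\delta=\frac1\alpha\Big(1+\frac{\log b}{\log(1/\lambda_1)}\Big).
\]
For $b=2$, $\lambda_1=\lambda_2=1/4$ and $\alpha=1/2$ the rate is exactly $n^{-2}$, whereas the bound in \cite{Bu} is $O(n^{-1})$.

\subsection{The Katok map}
Let $f$ be the toral automorphism with matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\alpha=2\alpha_0$ with $\alpha_0\in(0,1)$. Then $\beta=\gamma$ and $\delta=1/\alpha_0$. The probability measure with density proportional to $1/\psi$ is $g$-invariant, and it has nonzero exponents by Lemma \ref{planes}. It is therefore the SRB measure. A H\"older change of coordinates takes this measure to area and $g$ to the Katok map \cite{K,PSZ}. So, for a small slow-down neighborhood, the Katok map mixes H\"older observables at the exact rate $n^{1-1/\alpha_0}$.

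\subsection{The role of (H3)}
Let $f$ satisfy (H1)--(H3), and take its product with $y\mapsto e^{-\beta'y}$ replaced by the linear contraction $y\mapsto e^{-\beta'}y$ of an interval, where $0<\beta'<\beta$. The product satisfies (H1) and (H2), with $\beta'$ in place of $\beta$. Its slowed-down attractor is $\Lambda_g\times\{0\}$, on which the dynamics is $g$. The exponent is thus governed by $\beta$ and not by $\beta'$. Hence the theorems fail if (H3) is simply omitted.

\section{Properties of the map $g$}\label{prelim}

We use a Riemannian metric that is Euclidean near $p$. We write $\psi(x)$ for $\psi(|x|)$, with the value $1$ outside the chart. Let $\varsigma\in(0,1]$ be a common H\"older exponent of $Dg$ and $\psi'$. Several objects will be chosen in the following order, each depending only on $f$ and the chart: a form $Q$, a radius $r_3$, a size $\eps$, a Markov partition, a radius $r_2$, and finally $r_*$. All other constants may depend on $\psi$.

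\subsection{A Lyapunov form}
Extend $E^u$, $E^s$ and an adapted inner product norm $\|\cdot\|$ continuously to a neighborhood of $\Lambda$. Put $Q^0(v)=\langle A^{-1}v,v\rangle$.

\begin{lem}\label{form}
On a neighborhood of $\Lambda$ there is a continuous field of quadratic forms $Q_x$, equal to $Q^0$ near $p$, such that $Q_{fx}(Df\,v)\ge Q_x(v)+c|v|^2$. It is positive definite on $E^u$ and negative definite on $E^s$.
\end{lem}

\begin{proof}
The form $Q^1(v)=\|v^u\|^2-\|v^s\|^2$ satisfies the inequality on $\Lambda$. The form $Q^0$ satisfies it near $p$, because $\frac d{dt}Q^0(e^{tA}v)=2|e^{tA}v|^2$. For small $r$, let $\chi$ be $1$ on $B_{r^2}$, $0$ outside $B_r$, and affine in $\log|x|$ in between. Then $|\chi\circ f-\chi|\le\|A\|/|\log r|$. So $Q=\chi Q^0+(1-\chi)Q^1$ satisfies the inequality on $\Lambda$ up to an error $O(|v|^2/|\log r|)$, which is absorbed when $r$ is small.

For $z\in\Lambda$ and $0\ne v\in E^s_z$, the sequence $Q(Df^nv)$ increases strictly to $0$, so $Q_z(v)<0$. Backward iteration treats $E^u$. All these properties extend to a neighborhood of $\Lambda$ by compactness.
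\end{proof}

Fix $r_3$ such that on $\overline{B_{K^2r_3}}$ the metric is Euclidean, $Q=Q^0$, and (H2) and (H3) apply. For $z\in\Lambda$ identify the box
\[
\BB_z=\{v\in T_zM:\|v^u\|\le\eps,\ \|v^s\|\le\eps\}
\]
with its image under $\exp_z$. Differences of points near $z$ are taken in this chart, which is a translation when $z$ is near $p$. We take $\eps$ much smaller than $r_3$ and than an expansivity constant of $f$. We also take it so small that in these charts $f$ is $C^1$-close to $D_zf$. Note that $g\to f$ uniformly as $r_1\to0$, independently of $\psi$. Hence $\Lambda_g$ lies as close to $\Lambda$ as we wish.

\begin{lem}\label{twopoint}
Let $x,y\in\BB_z$ and $\Psi=\psi(x)+\psi(y)$. Then
\begin{align}
Q_{fz}(gx-gy)&\ge Q_z(x-y)+c\Psi|x-y|^2,\label{mono}\\
|gx-gy|^2&\le(1+C\Psi)|x-y|^2.\label{slow}
\end{align}
For $x\in\Lambda_g$ and $v\in T_xM$, the same inequalities hold for $v$ and $Dg\,v$, with the forms $Q_x$, $Q_{gx}$ and with $\Psi=\psi(x)$.
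\end{lem}

\begin{proof}
If neither point is in $B_{Kr_1}$, then $g=f$ at both and $\Psi=2$, so Lemma \ref{form} applies. Otherwise both points move by the flow $g_t$, and $Q_z=Q_{fz}=Q^0$. Along the two trajectories,
\begin{align*}
\frac d{dt}Q^0(x-y)&=2\langle x-y,\psi(x)x-\psi(y)y\rangle\\
&=\Psi|x-y|^2+(\psi(x)-\psi(y))(|x|^2-|y|^2)\ \ge\ \Psi|x-y|^2,
\end{align*}
because $\psi$ is nondecreasing. Since $r\psi'(r)\le C\psi(r)$, the derivative of the vector field has norm at most $C\psi$. Therefore $\big|\frac d{dt}|x-y|^2\big|\le C\Psi|x-y|^2$. In unit time $\Psi$ and $|x-y|$ change by bounded factors, so integration gives both inequalities. For tangent vectors, use Lemma \ref{form} outside $B_{Kr_1}$ and let $y\to x$ inside it.
\end{proof}

From now on $x_j=g^jx$ and $y_j=g^jy$. When both lie in $\BB_{f^jz}$ we put $q_j=Q_{f^jz}(x_j-y_j)$.

\begin{lem}\label{expo}
Let $t_0<\dots<t_n$. Suppose that $x_j,y_j\in\BB_{f^jz}$ for $t_0\le j\le t_n$, and that $x_{t_i}\notin B_{r_1}$ for $i<n$. Then for $t_i\le j\le t_{i+1}$
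\[
|x_j-y_j|\le C\theta^i|x_{t_0}-y_{t_0}|+C\theta^{n-i}|x_{t_n}-y_{t_n}| .
\]
The first term can be omitted if $q_{t_0}\ge0$. The same statements hold for the iterates of a tangent vector along an orbit in $\Lambda_g$.
\end{lem}

\begin{proof}
By \eqref{mono}, $q_{t_{i+1}}-q_{t_i}\ge c|x_{t_i}-y_{t_i}|^2\ge c'|q_{t_i}|$, and we may assume $c'<1$. If $q_{t_i}\ge0$, this gives $q_{t_i}\le(1+c')^{i-n}q_{t_n}$. If $q_{t_i}<0$, it gives $|q_{t_i}|\le(1-c')^i|q_{t_0}|$; this case does not occur when $q_{t_0}\ge0$. Finally, sum \eqref{slow} from $t_i$ to $j$ and use \eqref{mono} to get $|x_j-y_j|^2\le C(q_{t_{i+1}}-q_{t_i})$.
\end{proof}

\subsection{The conjugacy and the unstable leaves}
Define
\[
W_z=\{x:\ g^{-j}x\in\BB_{f^{-j}z}\text{ for all }j\ge0\}\subset\Lambda_g .
\]
For $k=1$ and $A_s=-\beta\,\id$, the conjugacy below is due to Zelerowicz \cite{Z}. Our proof uses a graph transform with cone conditions, as in \cite{Zg}.

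\begin{prop}\label{conj}
For small $r_1$ the following statements hold.
\begin{enumerate}
\item $W_z$ is a uniformly Lipschitz graph over the $\eps$-ball of $E^u_z$, and $Q_z(x-y)\ge0$ for $x,y\in W_z$.
\item There is a homeomorphism $\Phi\colon\Lambda\to\Lambda_g$ with $\Phi\circ f=g\circ\Phi$, $\Phi(p)=p$ and $\Phi(z)\in W_z$. As $r_1\to0$ it tends uniformly to the identity, independently of $\psi$.
\item $\Phi^{-1}W_z$ lies in the local unstable manifold of $z$. For each small $\eps'>0$, the $\Phi$-image of the local unstable manifold of $z$ of size $\eps'$ lies in $W_z$. This image contains a ball of $W_z$ about $\Phi(z)$ whose radius does not depend on $z$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $x_j,y_j\in\BB_{f^jz}$ for all $j\le0$. The sequence $q_j$ is bounded and monotone, so \eqref{mono} gives $(\psi(x_j)+\psi(y_j))|x_j-y_j|^2\to0$ as $j\to-\infty$. Since $\psi$ is small only near $p$, we get $|x_j-y_j|\to0$. Hence $q_j\to0$ and $q_0\ge0$. If the two orbits lie in the boxes for all $j\in\Z$, then also $q_j\to0$ as $j\to+\infty$. In that case $q_j\equiv0$, and $x=y$ by \eqref{mono}.

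(1) Call a graph in $\BB_z$ over the $\eps$-ball of $E^u_z$ \emph{good} if $Q_z\ge0$ on all its chords. Good graphs are uniformly Lipschitz, because $Q_z$ is negative definite on $E^s_z$. In the charts $g=D_zf+e$, where $\sup\|e\|/\eps$ is as small as we wish.

Let $w$ define a good graph, and let $a'$ lie in the $\eps$-ball of $E^u_{fz}$. The map
\[
a\mapsto(D_zf)^{-1}\big(a'-e^u(a,w(a))\big)
\]
sends the $\eps$-ball of $E^u_z$ to itself. By Brouwer's theorem, the image of the graph under $g$ contains a point over $a'$, and this point lies in $\BB_{fz}$. By \eqref{mono}, the part of the image in $\BB_{fz}$ is again a good graph.

Start with $w=0$ at $f^{-n}z$ and let $n\to\infty$. By compactness, $W_z$ has a point over every point of the ball. By the first paragraph, $W_z$ is a good graph.

(2) The compact sets $g^{-n}W_{f^nz}$ are nested. So there is a point $\Phi(z)$ whose whole orbit stays in the boxes along the orbit of $z$, and it is unique by the first paragraph. Uniqueness implies that $\Phi$ is continuous and equivariant and that it fixes $p$. Expansivity of $f$ implies that $\Phi$ is injective.

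Every orbit in $\Lambda_g$ is a pseudo-orbit of $f$ close to $\Lambda$. It is shadowed by an orbit in $\Lambda$, with an error that tends to $0$ with $r_1$. Hence $\Phi$ is onto and close to the identity.

(3) If $x\in W_z$, the backward $f$-orbits of $\Phi^{-1}x$ and $z$ stay $O(\eps)$-close, which is the first claim. The second follows from the definition of $W_z$ and part (2). The third follows from the first and the uniform continuity of $\Phi^{-1}$.
\end{proof}

The $\Phi$-images of the unstable manifolds of $f$ will be called \emph{leaves}. We write $\vol$ for $k$-dimensional Hausdorff measure on them. Call a $k$-plane in $T_xM$ \emph{admissible} if $Q_x\ge0$ on it. Admissible planes are graphs of bounded slope over $E^u$, and $Dg$ maps admissible planes to admissible planes. We fix a Riemannian distance $d$ on the bundle of $k$-planes.

\begin{lem}\label{planes}
\begin{enumerate}
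\item Let $x\in\Lambda_g$, and suppose that $n$ of the points $x_0,\dots,x_{t-1}$, including $x_0$, lie outside $B_{r_1}$. Then $d(Dg^tE,Dg^tE')\le C\theta^n$ for all admissible planes $E,E'$ at $x$.
\item If $x\in\Lambda_g$ is not on the leaf of $p$, there is a unique plane $E^u_g(x)$ all of whose preimages are admissible. It is the tangent plane of the leaf wherever the leaf is differentiable.
\item An invariant probability measure on $\Lambda_g$ with no atom at $p$ has nonzero Lyapunov exponents. Its unstable manifolds are almost everywhere the leaves.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a unit vector $v\in Dg^tE$, choose $v'\in Dg^tE'$ with $v-v'\in E^s$. Then $|v'|\le C$. By Lemma \ref{expo}, the preimages $w,w'$ of $v,v'$ have length $O(\theta^n)$. Hence
\[
c|v-v'|^2\le-Q(v-v')\le-Q(w-w')\le C\theta^{2n}.
\]

(2) The backward orbit of $x$ is outside $B_{r_1}$ infinitely often. Existence follows from compactness and uniqueness from (1). By Lemma \ref{expo} applied to chords, the backward iterates of a vector tangent to the leaf tend to $0$. Since $Q$ increases along orbits, it is nonnegative on all these iterates.

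(3) Almost every orbit is outside $B_{r_1}$ with positive frequency, in both time directions. As in the proof of Lemma \ref{expo}, a nonzero vector with $Q\ge0$ grows exponentially forward in time, and one with $Q<0$ grows exponentially backward in time. So no exponent vanishes, and the unstable subspace is $E^u_g$. By Lemma \ref{expo}, points on the leaf of $x$ approach $x$ exponentially backward in time. Conversely, any point backward asymptotic to $x$ lies in $\Lambda_g$, and it is on the leaf of $x$ by the conjugacy.
\end{proof}

\subsection{Passing through the slow-down ball}\label{passage}
Since $f|_\Lambda$ is transitive and has a fixed point, it is mixing. Take a Markov partition $\{R_i\}_{i\in\A}$ whose diameter is much smaller than $\eps$. It gives a mixing subshift of finite type $\Sigma$ and a bounded-to-one coding $\Pi_f\colon\Sigma\to\Lambda$ \cite{Bo1,Bo2}. Put
\[
\Pi=\Phi\circ\Pi_f,\qquad \A_0=\{i:p\in R_i\},\qquad\A_1=\A\setminus\A_0 .
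\]
Choose two periodic sequences with coprime periods that do not code $p$. After passing to a higher block presentation, which refines the partition, we may assume that both use only symbols from $\A_1$.

Choose $r_2<r_3/(5K)$ so that $R_i\cap B_{5Kr_2}=\varnothing$ for $i\in\A_1$. Finally, choose $r_*<r_2$ so small that everything above applies and the following properties hold for $r_1\le r_*$.
\begin{itemize}
\item $\Phi(R_i)\subset\BB_z$ for all $z\in R_i$.
\item $\Phi(R_i)\subset B_{r_3}$ for $i\in\A_0$, and $\Phi(R_i)\cap B_{4Kr_2}=\varnothing$ for $i\in\A_1$.
\item We have
\begin{equation}\label{weak}
|x_u|+|x_\w|\ge c\quad\text{on }\Lambda_g\cap(B_{Kr_3}\setminus B_{r_2}).
\end{equation}
\end{itemize}
The last property follows from (H3), compactness and Proposition \ref{conj}(2).

A \emph{step} of length $n\ge1$ is an orbit segment $x_0,\dots,x_n$ in $\Lambda_g$ whose endpoints lie outside $B_{r_2}$ and whose other points lie in $B_{r_3}$. For a plane $E$ at $x_0$ put $J(E)=|\det Dg^n|_E|$.

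\begin{lem}\label{step}
\begin{enumerate}
\item Every step satisfies $d(x_\ell,p)\le C(1+\min\{\ell,n-\ell\})^{-1/\alpha}$. If $n\ge2$, then $x=x_0$ lies in $B_{Kr_3}$ and $|x_u|\le Cn^{-\delta/k}$.
\item Consider two steps of the same length $n$, starting at $x$ and $y$, and admissible planes $E,E'$ at these points. With $\bd=d(x,y)+d(x_n,y_n)$,
\[
|\log J(E)-\log J(E')|+d(Dg^nE,Dg^nE')\le C\big(\bd^{\varsigma}+d(E,E')\big).
\]
\end{enumerate}
The constant $C$ does not depend on $n$.
\end{lem}

\begin{proof}
For bounded $n$ the claims follow from the regularity of $g$, so let $n$ be large. We have $x_n=e^{\sigma A}x$ for some $\sigma>0$. We describe the step by the stable coordinate $b=x_s$ of its first point and the unstable coordinate $a=e^{\gamma\sigma}x_u$ of its last point. Then
\begin{equation}\label{time}
n=\Theta(\sigma,a,b):=\int_0^\sigma\frac{dt}{\psi(r(t))},\qquad r(t)^2=e^{-2\gamma(\sigma-t)}|a|^2+|e^{tA_s}b|^2 .
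\end{equation}

\emph{Sizes.} Since $r(t)\ge r_2e^{-\|A\|t}$, the time $\sigma$ tends to infinity with $n$. So $x_u$ and $e^{\sigma A_s}b$ are small. It follows that $|a|\asymp1$, and that $|b_\w|\asymp1$ by \eqref{weak}. Thus
\[
r(t)\asymp e^{-\gamma(\sigma-t)}+e^{-\beta t}.
\]
The two terms are equal at $t_*=\gamma\sigma/(\beta+\gamma)$. Since $\psi(r)\asymp r^\alpha$ for bounded $r$, we obtain
\begin{equation}\label{sizes}
n\asymp\int_0^\sigma r(t)^{-\alpha}\,dt\asymp e^{\alpha\beta t_*},\qquad\text{that is,}\qquad e^{\gamma\sigma}\asymp n^{\delta/k}.
\end{equation}
In the same way, if $x_\ell=e^{tA}x$, then $\ell\le Cr(t)^{-\alpha}$ for $t\le t_*$, and $n-\ell\le Cr(t)^{-\alpha}$ for $t\ge t_*$. This proves (1).

\emph{The derivative.} Put $H(r)=r\psi'(r)/\psi(r)^2$, so that $d(1/\psi)=-H\,d\log r$, and define
\[
N=\int_0^\sigma H(r)\frac{e^{-2\gamma(\sigma-t)}|a|^2}{r^2}\,dt,\qquad \bn=\int_0^\sigma H(r)\frac{e^{2tA_s}b}{r^2}\,dt .
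\]
Both fractions are bounded. Also $0\le H(r)\le Cr^{-\alpha}$, and $H(r)=\alpha\psi_0^{-1}r^{-\alpha}$ for $r\le r_0$. By \eqref{sizes}, $N+|\bn|\le Cn$. The interval $|t-t_*|\le1$ alone gives $N\ge cn$.

Differentiate the identity $n=\int_0^\sigma\psi(|e^{tA}x|)^{-1}dt$ with respect to $x$, using $\psi(x_n)=1$. This gives
\[
Dg^nv=e^{\sigma A}\big(v+d\sigma(v)Ax\big),\qquad d\sigma(v)=N\frac{\langle x_u,v_u\rangle}{|x_u|^2}+\langle\bn,v_s\rangle .
\]
Let $E$ be the graph $v_s=Sv_u$, where $\|S\|\le C$. Put
\[
\zeta=N\frac a{|a|^2}+e^{-\gamma\sigma}S^{T}\bn,\qquad L=1+\gamma\langle\zeta,a\rangle=1+\gamma N+O(ne^{-\gamma\sigma})\asymp n .
\]
On $E$ we have $d\sigma(v)=e^{\gamma\sigma}\langle\zeta,v_u\rangle$. So the unstable component of $Dg^nv$ is $e^{\gamma\sigma}(v_u+\gamma\langle\zeta,v_u\rangle a)$. This linear map of $v_u$ has determinant $e^{k\gamma\sigma}L$. Inverting it, we find that $Dg^nE$ is the graph of
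\begin{equation}\label{slope}
S'u=e^{\sigma A_s}\Big[e^{-\gamma\sigma}S\Big(u-\gamma\frac{\langle\zeta,u\rangle}La\Big)+\frac{\langle\zeta,u\rangle}LA_sb\Big],
\end{equation}
and that
\begin{equation}\label{jac}
J(E)=e^{k\gamma\sigma}L\,\sqrt{\frac{\det(\id+S'^TS')}{\det(\id+S^TS)}}\asymp n^{\delta+1}.
\end{equation}

\emph{Comparison of two steps.} By \eqref{jac} the left side in (2) is bounded, so we may assume that $\bd$ is small. Let $(\tilde\sigma,\tilde a,\tilde b)$ be the parameters of the second step. Then $|a-\tilde a|+|b-\tilde b|\le C\bd$, and $|\sigma-\tilde\sigma|\le C$ by \eqref{sizes}.

The size estimates above remain valid on the box of parameters spanned by the two triples. There $\log r(t)$ and the two fractions in $N$ and $\bn$ have derivatives with respect to $(\sigma,a,b)$ that are bounded uniformly in $t$. Consequently
\[
|\partial_a\Theta|+|\partial_b\Theta|\le Cn,\qquad\partial_\sigma\Theta\ge\gamma N\ge cn .
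\]
Since $\Theta=n$ for both triples, we get $|\sigma-\tilde\sigma|\le C\bd$.

For bounded $u$ we have $|H(re^u)-H(r)|\le C|u|^\varsigma r^{-\alpha}$, and the integrands are bounded near $t=\sigma$. Hence the values of $N/n$ and of $\bn/n$ for the two steps differ by $O(\bd^\varsigma)$. The values of $\zeta/n$ and of $L/n$ therefore differ by $O(\bd^\varsigma+d(E,E'))$. As $L/n\ge c$, formulas \eqref{slope} and \eqref{jac} give (2).
\end{proof}

\begin{lem}\label{holder}
Let $x,y\in\Lambda_g$ lie off the leaf of $p$.
\begin{enumerate}
\item Suppose that the times $t_{-n}<\dots<t_0=0$ cut both orbits into steps, and that $d(x_{t_i},y_{t_i})\le\eps'$ for all $i$. Then $d(E^u_g(x),E^u_g(y))\le C(\theta^n+\eps'^{\,\kappa})$.
\item Suppose that $x,y\in W_z$, that $x\notin B_{2r_2}$ and that $d(x,y)$ is small. Then $d(E^u_g(x),E^u_g(y))$ and the logarithm of the product in \eqref{density} are both $O(d(x,y)^\kappa)$.
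\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $\eps'$ is small. Let $l\le n$. Since $Q$ is positive definite on $E^u$, there are admissible planes at $x_{t_{-l}}$ and $y_{t_{-l}}$ at distance $O(\eps')$. By Lemma \ref{step}(2), their images at time $0$ are at distance at most $C_1^{l+1}\eps'^{\,\varsigma}$, for some $C_1>1$. By Lemma \ref{planes}(1), these images are within $C\theta^l$ of $E^u_g(x)$ and $E^u_g(y)$. Now take $l=\min\{n,\lfloor\varsigma\log(1/\eps')/(2\log C_1)\rfloor\}$.

(2) Let $0=t_0>t_{-1}>\cdots$ be the nonpositive times at which the orbit of $x$ is outside $B_{2r_2}$. Lemma \ref{expo} gives $d(x_j,y_j)\le C\theta^id(x,y)$ for $j\le t_{-i}$. So these times cut both orbits into steps. By (1), the unstable planes at time $t_{-i}$ are at distance $O((\theta^id(x,y))^\kappa)$. Apply Lemma \ref{step}(2) to each step and sum over $i$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}\label{Proofs}

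\subsection{The induced map and the SRB measure}
A \emph{letter} is an allowed word $a_0a_1\dots a_n$ of $\Sigma$ with $n\ge1$, with $a_0,a_n\in\A_1$, and with all other symbols in $\A_0$. Its \emph{return time} is $\tau=n$. As in Section \ref{gibbs}, the letters define a shift $(\Omega,G)$. We identify $\Omega$ with the set of $\omega\in\Sigma$ that have $\omega_0\in\A_1$ and infinitely many symbols from $\A_1$ in both directions. Then $\Pi\circ G=g^\tau\circ\Pi$, and $\Pi$ maps each letter of a sequence to a step.

The shift $G$ is irreducible because $\Sigma$ is. The two periodic sequences chosen in Section \ref{passage} give periodic orbits of $G$ with coprime periods on which $\tau=1$. So $G$ is mixing, and the periodic orbit condition in Proposition \ref{gouezel} holds.

If the letters of $\omega$ and $\omega'$ agree at the positions $-n,\dots,n$, then Lemma \ref{expo} gives
\begin{equation}\label{close}
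d(g^\ell\Pi\omega,g^\ell\Pi\omega')\le C\theta^n\qquad(0\le\ell\le\tau(\omega)).
\end{equation}
Define
\[
\varphi(\omega)=-\log\big|\det Dg^{\tau(\omega)}|_{E^u_g(\Pi\omega)}\big| .
\]
Apply \eqref{close} to the $\lfloor n/2\rfloor$ preceding steps, and then Lemmas \ref{holder}(1) and \ref{step}(2). This shows that $\varphi$ is H\"older.

For $\omega\in\Omega$ let $W(\omega)=\Pi\{\omega'\in\Sigma:\omega'_j=\omega_j\text{ for }j\le0\}$. This is the $\Phi$-image of the unstable fiber of $R_{\omega_0}$ through $z=\Pi_f\omega$, and it lies in $W_z$. Since $\Lambda$ is an attractor and the rectangles have nonempty interior in $\Lambda$, each such fiber contains an unstable ball of uniform radius. By Proposition \ref{conj}, $\vol W(\omega)\asymp1$.

\begin{lem}\label{measure}
The potential $\varphi$ satisfies the hypothesis of Proposition \ref{sarig}. The resulting measure $m$ has the following properties.
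\begin{enumerate}
\item Fix $\omega\in\Omega$. Restrict the one-sided factor of $m$ to the futures starting with the symbol $\omega_0$, attach the past of $\omega$, and push forward by $\Pi$. The resulting measure $m_\omega$ satisfies $m_\omega\asymp\vol|_{W(\omega)}$.
\item $m(\tau>n)\le Cn^{-\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ba$ be a word of $n$ letters starting with $\omega_0$. Let $W(\omega,\ba)\subset W(\omega)$ be the set of points coded by a sequence in which the past of $\omega$ is followed by $\ba$. It has diameter $O(\theta^n)$ by Lemma \ref{expo}, and the corresponding iterate of $g$ maps it onto some $W(\omega')$.

A point whose code ends in symbols from $\A_0$ converges to $p$. By the conjugacy, each leaf contains only countably many such points. So the area formula and Lemma \ref{planes}(2) give
\[
\vol W(\omega,\ba)\asymp e^{S\varphi(\ba)}.
\]
For fixed $n$ the sets $W(\omega,\ba)$ cover $W(\omega)$ up to a countable set. Their multiplicity is bounded, because $\Pi$ is bounded-to-one. Choose one $\omega$ for each symbol of $\A_1$ and sum. This gives $\sum_\ba e^{S\varphi(\ba)}\asymp1$. Thus $m$ exists, and $m[\ba]\asymp\vol W(\omega,\ba)$.

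(1) Let $Z\subset W(\omega)$ be compact, and sum over the words $\ba$ of $n$ letters for which $W(\omega,\ba)$ meets $Z$. We see that each of the two measures of $Z$ is at most $C$ times the other measure of the $C\theta^n$-neighborhood of $Z$ in $W(\omega)$. Now let $n\to\infty$.

(2) If $\ba$ is a letter with $\tau>n$, then $W(\omega,\ba)\subset B_{Kr_3}\cap\{|x_u|\le Cn^{-\delta/k}\}$ by Lemma \ref{step}(1). In this region $Q=Q^0$, so $W(\omega)$ lies in a Lipschitz graph over the coordinate $x_u$. The union of these sets therefore has volume $O(n^{-\delta})$, and the claim follows from bounded multiplicity.
\end{proof}

\begin{prop}\label{srb}
If $\bar\tau<\infty$, then
\[
\mu=\bar\tau^{-1}\sum_{\ell\ge0}(g^\ell\circ\Pi)_*\big(m|_{\{\tau>\ell\}}\big)
\]
is the unique SRB measure of $g$. If $\bar\tau=\infty$, there is no SRB measure.
\end{prop}

\begin{proof}
Let $\bar\tau<\infty$. The measure $\mu$ is an ergodic invariant probability measure with no atom at $p$, so Lemma \ref{planes}(3) applies to it. By the Gibbs property, on each set $\{\omega_0=i\}$ the measure $m$ is equivalent to the product of its past and future marginals. By Lemma \ref{measure}(1), a set with zero volume in every leaf is then $\mu$-null. Hence $\mu$ is an SRB measure.

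Put $\mu_*=\mu$ if $\bar\tau<\infty$, and let $\mu_*$ be the Dirac measure at $p$ otherwise. For $m$-almost every $\omega$, the forward empirical measures of $\Pi\omega$ converge to $\mu_*$. In the first case this is Birkhoff's theorem. In the second case $\tau_q/q\to\infty$, while by Lemma \ref{step}(1) each step has boundedly many points outside any given neighborhood of $p$.

This convergence depends only on the future of $\omega$. By Lemma \ref{measure}(1), it holds $\vol$-almost everywhere on every $W(\omega)$. Each leaf contains only countably many of the sets $W(\omega)$, since they have positive volume and bounded multiplicity. So the points of $\Pi(\Omega)$ where the convergence fails form a set of zero volume in every leaf.

Now let $\mu'$ be any SRB measure. It has no atom at $p$, because $D_pg=\id$. By recurrence, $\mu'$-almost every orbit meets $\Pi(\Omega)$. By Lemma \ref{planes}(3) and absolute continuity, the empirical measures converge to $\mu_*$ almost everywhere with respect to $\mu'$. Thus $\mu'=\mu_*$. This gives uniqueness when $\bar\tau<\infty$ and a contradiction when $\bar\tau=\infty$.
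\end{proof}

\subsection{The tail of the return time}
The boundary of the Markov partition may be irregular and may contain $p$. We therefore count long returns on a cross-section that does not depend on the partition.

\begin{prop}\label{tail}
If $\bar\tau<\infty$, then $m(\tau>n)=\bar\tau c_0n^{-\delta}(1+O(n^{-\kappa}))$ for some $c_0>0$.
\end{prop}

\begin{proof}
\emph{The cross-section.} Let $x\in\Lambda_g\cap B_{Kr_3}$. The coordinate projection to $\R^k$ is bi-Lipschitz on $W_{\Phi^{-1}x}$. By invariance of domain, its image contains a ball of uniform radius about $x_u$. So if $\eps_1>0$ is small and $|x_u|<\eps_1$, there is a unique point $\pi(x)\in W_{\Phi^{-1}x}$ whose unstable coordinate is zero, and $|\pi(x)-x|\le C|x_u|$. By Proposition \ref{conj}, $\pi$ is continuous, and $\pi\circ g=g\circ\pi$ where both sides are defined. Put
\[
D=\{y\in\Lambda_g\cap B_{r_3}:\ y_u=0,\ |gy|<3r_2\le|y|\},\qquad\DD=\pi^{-1}(D).
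\]
For small $\eps_1$ we have $\DD\subset B_{2Kr_2}\setminus B_{2r_2}$, and $|x_\w|\ge c$ on $\DD$ by \eqref{weak}. Each fiber $\pi^{-1}(y)$ is a disk in a leaf, and it is a Lipschitz graph over $\{|x_u|<\eps_1\}$.

For $x\in\DD$ let $t^+(x)$ be the time at which the unstable coordinate of $g_tx$ reaches norm $r_2$. We claim that for large $n$
\begin{equation}\label{sandwich}
m(\tau>n+C)\le\bar\tau\,\mu\{x\in\DD:t^+(x)>n\}\le m(\tau>n).
\end{equation}
Let $x=\Pi\omega$ with $\tau(\omega)$ large. Then $x_u$ is small and $|\pi(x)|>3r_2$. The norm decreases strictly along the orbit of $\pi(x)$, so $g^\ell\pi(x)\in D$ for exactly one $\ell\ge0$, and $\ell\le C$. Hence the step visits $\DD$ exactly once, at time $\ell$. After the further time $t^+(x_\ell)$ the orbit leaves $B_{r_3}$ within bounded time, so $\tau\le t^+(x_\ell)+C$.

Conversely, the trajectory of a point of $\DD$ stays in $B_{4Kr_2}$ until time $t^+$. So any letter during which this point is visited has $\tau\ge t^+$. The definition of $\mu$ now gives \eqref{sandwich}.

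There are arbitrarily long letters: follow a code of $p$ for a long time and join both ends to $\A_1$. Each letter has positive $m$-measure. Hence $\mu(\DD)>0$.

\emph{The exit time.} For $x\in\DD$ with $x_u\ne0$ put
\[
\varrho=|x_u|^{\beta/(\beta+\gamma)}|x_\w|^{\gamma/(\beta+\gamma)},\qquad \tilde r(t)^2=e^{2\gamma t}|x_u|^2+e^{-2\beta t}|x_\w|^2 .
\]
A translation in $t$ gives
\[
\psi_0^{-1}\int_\R\tilde r^{-\alpha}\,dt=b_0\varrho^{-\alpha},\qquad b_0:=\psi_0^{-1}\int_\R(e^{2\gamma t}+e^{-2\beta t})^{-\alpha/2}\,dt .
\]
On the other hand $t^+=\int_0^\sigma\psi(r(t))^{-1}dt$, where $r(t)=|e^{tA}x|$ and $e^{\gamma\sigma}|x_u|=r_2$. We compare the two integrals.

Replacing $\psi(r)$ by $\psi_0r^\alpha$ changes $t^+$ by $O(1)$, since $r(t)>r_0$ only on a subset of $[0,\sigma]$ of bounded length. The integral of $\tilde r^{-\alpha}$ outside $[0,\sigma]$ is also $O(1)$. Finally, $r=\tilde r\,(1+O(e^{-ct}))$ and $\tilde r^{-\alpha}\le C\min\{e^{\alpha\beta t},\varrho^{-\alpha}\}$. So for small $\kappa$, replacing $r$ by $\tilde r$ costs at most
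\[
C\varrho^{-\alpha(1-\kappa)}\int_0^\infty e^{(\alpha\beta\kappa-c)t}\,dt=O(\varrho^{-\alpha(1-\kappa)}).
\]
Thus $t^+=b_0\varrho^{-\alpha}(1+O(\varrho^{\alpha\kappa}))$. On $\pi^{-1}(y)$ we have $x_\w=y_\w+O(|x_u|)$. Therefore, in the coordinate $x_u$, the set $\{t^+>n\}\cap\pi^{-1}(y)$ lies between two balls centered at $0$ with radii
\begin{equation}\label{radius}
(b_0/n)^{\delta/k}\,|y_\w|^{-\gamma/\beta}\,(1\pm Cn^{-\kappa}).
\end{equation}

\emph{Integration.} Let $\nu=\pi_*(\mu|_\DD)$. By recurrence, $\mu$ gives no mass to the leaf of $p$. For $\nu$-almost every $y$, write the conditional measure of $\mu$ on $\pi^{-1}(y)$ as $\xi_y(x_u)\,dx_u$. By \eqref{density} and Lemma \ref{holder}(2), which also controls the volume element of the graph,
\[
|\log\xi_y(x_u)-\log\xi_y(0)|\le C|x_u|^\kappa .
\]
Since $\xi_y$ is a probability density on a fixed ball, $\xi_y(0)\asymp1$. Let $v_k$ be the volume of the unit ball of $\R^k$. By \eqref{radius}, $\mu\{x\in\DD:t^+>n\}=c_0n^{-\delta}(1+O(n^{-\kappa}))$, where
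\begin{equation}\label{c0}
c_0=v_k\,b_0^{\delta}\int_D\xi_y(0)\,|y_\w|^{-k\gamma/\beta}\,d\nu(y)\in(0,\infty).
\end{equation}
Together with \eqref{sandwich}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\delta>1$, then $\bar\tau<\infty$ by Lemma \ref{measure}(2). If $\bar\tau<\infty$, then Proposition \ref{tail} forces $\delta>1$. The theorem now follows from Proposition \ref{srb}.
\end{proof}

\subsection{Correlations of arbitrary H\"older observables}
The convolution formula in Step 2 below is of the kind used in \cite{BMT}. Step 1 allows us to apply it to observables that depend on the past and do not vanish near $p$.

\begin{proof}[Proof of Theorem \ref{main2}]
Correlations do not change when constants are added to the observables. So we may assume that $h_1(p)=h_2(p)=0$ and $\|h_1\|_\eta,\|h_2\|_\eta\le1$. Fix $0<\kappa<\min\{1,\delta-1,\eta/(2\alpha)\}$. We shall prove that
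\begin{equation}\label{goal}
\int(h_1\circ g^n)h_2\,d\mu=(1+e_n)\int h_1\,d\mu\int h_2\,d\mu+O(n^{1-\delta-\kappa}).
\end{equation}
By Proposition \ref{tail}, $e_n=\frac{c_0}{\delta-1}n^{1-\delta}(1+O(n^{-\kappa}))$ after decreasing $\kappa$. So \eqref{goal} implies the theorem.

We first record an estimate. For $0\le r<q$ and $N\ge1$,
\begin{equation}\label{key}
\int_{\{\tau_q\ge N\}}\tau^{1-\kappa}\circ G^r\,dm\le q\int_{\{\tau\ge N/q\}}\tau^{1-\kappa}\,dm\le Cq^{\delta+1}N^{1-\delta-\kappa}.
\end{equation}
For the first inequality, bound $\tau\circ G^r$ by the largest of the $q$ return times, which is at least $N/q$. The second follows from Lemma \ref{measure}(2).

\emph{Step 1: expansion of the observables.} For $\ell\ge0$ put
\[
u_\ell=1_{\{\ell<\tau\}}\,h_2\circ g^\ell\circ\Pi,\qquad w_\ell=1_{\{\ell<\tau\}}(1+\min\{\ell,\tau-\ell\})^{-\kappa}.
\]
Then $\sum_\ell w_\ell\le C\tau^{1-\kappa}$, and $|u_\ell|\le Cw_\ell^2$ by Lemma \ref{step}(1). By \eqref{close}, the oscillation of $u_\ell$ on a cylinder at the positions $-i,\dots,i$ is at most $C\vartheta^{2i}$, for some fixed $\vartheta<1$. Taking the geometric mean of these two bounds, we see that the oscillation is at most $C\vartheta^iw_\ell$.

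Let $\mathbb E_i$ denote conditional expectation on the letters $-i,\dots,i$, and let $\mathbb E_{-1}=0$. Put $u_{\ell,i}=(\mathbb E_i-\mathbb E_{i-1})u_\ell$. Then
\[
u_\ell=\sum_{i\ge0}u_{\ell,i},\qquad|u_{\ell,i}|\le C\vartheta^iw_\ell .
\]
Define $u'_{\ell,j}$ from $h_1$ in the same way. By the definition of $\mu$,
\begin{gather*}
\bar\tau\int(h_1\circ g^n)h_2\,d\mu=\sum_{i,j\ge0}I_{ij},\\
I_{ij}=\sum_{q,\ell,\ell'\ge0}\int u_{\ell,i}\cdot u'_{\ell',j}\circ G^q\cdot1_{\{\ell+n=\tau_q+\ell'\}}\,dm .
\end{gather*}
For given $\omega$ and $\ell$, at most one pair $(q,\ell')$ contributes. Hence these series converge absolutely.

Put $M_i=\vartheta^i(i+1)^{\delta+1}$, which is summable. A nonzero term with $q\le i+j$ requires $\tau_{i+j+1}\ge n$. By \eqref{key}, these terms contribute $O(M_iM_jn^{1-\delta-\kappa})$ to $I_{ij}$.

\emph{Step 2: a convolution.} Fix $i$ and $j$. For $q=i+j+1+q'$ with $q'\ge0$, the condition $\ell+n=\tau_q+\ell'$ reads
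\[
n=(\tau_{i+1}-\ell)+\tau_{q'}\circ G^{i+1}+(\tau_j+\ell')\circ G^{i+1+q'} .
\]
For integers $a,b\ge0$ define
\[
F_a=\LL^{2i+1}\Big[\Big(\sum_\ell u_{\ell,i}1_{\{\tau_{i+1}-\ell=a\}}\Big)\circ G^i\Big],\qquad F'_b=\sum_{\ell'}(u'_{\ell',j}\circ G^j)\,1_{\{\tau_j+\ell'=b\}} .
\]
The function in square brackets depends only on the letters $0,\dots,2i$, and $F'_b$ depends only on the letters $0,\dots,2j$. By the duality that defines $\LL$, the terms of $I_{ij}$ with $q>i+j$ add up to
\begin{equation}\label{conv}
\sum_{a+b\le n}\int(T_{n-a-b}F_a)\,F'_b\,dm .
\end{equation}
By \eqref{GM}, $\|F_a\|$ is at most $C$ times the $L^1$ norm of the function in square brackets. So \eqref{key} gives, for $N\ge1$,
\begin{equation}\label{Ftails}
\sum_{a\ge N}\|F_a\|\le CM_iN^{1-\delta-\kappa},\qquad\sum_{b\ge N}\|F'_b\|_{L^1}\le CM_jN^{1-\delta-\kappa}.
\end{equation}
The full sums are $O(M_i)$ and $O(M_j)$. Summing \eqref{Ftails} over $N\le n$ and using $\delta>1$, we also get
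\begin{equation}\label{Fmoments}
\sum_{a\le n}a\|F_a\|\le CM_in^{1-\kappa},\qquad\sum_{b\le n}b\|F'_b\|_{L^1}\le CM_jn^{1-\kappa}.
\end{equation}

\emph{Step 3: the renewal theorem.} By Proposition \ref{gouezel} the operators $T_r$ are uniformly bounded. So, by \eqref{Ftails}, the terms of \eqref{conv} with $a+b>n/2$ contribute $O(M_iM_jn^{1-\delta-\kappa})$. For $a+b\le n/2$ we have $|e_{n-a-b}-e_n|\le C(a+b)n^{-\delta}$, and Proposition \ref{gouezel} gives
\[
T_{n-a-b}F_a=\bar\tau^{-1}(1+e_n)\int F_a\,dm+O\Big(\big(n^{1-\delta-\kappa}+(a+b)n^{-\delta}\big)\|F_a\|\Big).
\]
Sum the errors using \eqref{Fmoments}, and extend the main term to all $a,b$ using \eqref{Ftails}. We obtain
\[
I_{ij}=\bar\tau^{-1}(1+e_n)\Big(\sum_\ell\int u_{\ell,i}\,dm\Big)\Big(\sum_{\ell'}\int u'_{\ell',j}\,dm\Big)+O(M_iM_jn^{1-\delta-\kappa}).
\]
Finally, $\sum_{i,\ell}\int u_{\ell,i}\,dm=\bar\tau\int h_2\,d\mu$, and similarly for $h_1$. Summation over $i$ and $j$ gives \eqref{goal}.
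\end{proof}

\end{document}
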